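\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ord}{\mathrm{ord}}
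\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[The $p$-adic Beilinson conjecture on one residue disc]
{A proof on one residue disc of the $p$-adic Beilinson conjecture for
ordinary Hecke motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the theorem of Bannai and Kings
\cite[Theorem 6.9]{BK2} on the $p$-adic Beilinson conjecture for $\psi^a$. Here
$\psi$ is the Hecke character of an elliptic curve over $\Q$ with complex
multiplication, $a$ is a positive integer, and $p\geq5$ is a prime of good
ordinary reduction. The $p$-adic $L$-function of Vishik--Manin \cite{VM} and Katz
\cite{Ka1} is characterized by \emph{critical} values. Perrin-Riou's conjecture
\cite{PR} predicts its value at a \emph{non-critical} integer $n>a$ in terms of
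$L(\psi^a,n)$ and the two regulators of a motivic class (Conjecture
\ref{conj}). Our main result (Theorem \ref{thm:main}) is this formula for all
$n>a$, for the same class and the same measure as in \cite{BK2}.

The case $a=1$, $n=2$ goes back to Coleman and de Shalit \cite{CdS}. The proof in
\cite{BK2} rests on \cite{BK1}, where the syntomic Eisenstein class is described
by a differential equation, and the equation is solved over the whole ordinary
locus by $p$-adic Eisenstein series. Related formulas come from the $p$-adic
elliptic polylogarithm \cite{BKT}, \cite{Sp}. Another route is to identify the
\'etale Eisenstein class with a twist of elliptic units \cite{Ki} and to apply an
explicit reciprocity law. Interpolation properties of Katz's function are also
the subject of the recent preprint \cite{SV}, whose text we have not been able to
consult.

We start from the same differential equation as \cite{BK1}, but we do not solve
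it. We use only that its solution is \emph{bounded} on the residue disc of the CM
point. A bounded function on this disc is a measure on $\Z_p$. The equation says
that the high moments of this measure are critical $L$-values, and that its
$(n-1)$-st moment is the $p$-adic regulator. The high moments of a measure
determine all its moments except the zeroth (Lemma \ref{lem:moments}). Since
$n-1\geq1$, the theorem follows.

Thus the proof needs no syntomic cohomology with coefficients, overconvergent
isocrystals, $p$-adic Eisenstein series, elliptic units or reciprocity law, and
Katz's measure enters only through its interpolation formula. Besides the theory
of complex multiplication, we quote Beilinson's Eisenstein symbol with its
differential form, the general descriptions of the syntomic and Deligne regulators
with constant coefficients, Serre--Tate coordinates, and the theorems of Damerell
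and Katz on critical values. The complex regulator formula of Deninger \cite{Den}
is reproved, so that all constants can be checked.

Several of the ideas have precedents. Reading Serre--Tate expansions as measures
goes back to Katz; see also \cite{CH}. Bertolini, Darmon and Prasanna \cite{BDP}
relate $p$-adic primitives of cusp forms at CM points to $L$-values outside the
range of interpolation, using Coleman integration. Asakura and Chida \cite{AC}
compute syntomic regulators from differential equations expanded at a degenerate
fibre. What we believe to be new is the observation that boundedness on a single
disc already fixes the constant of integration that the conjecture is about.

\section{The periods and the conjecture}\label{sec:conj}

Let $K\subset\C$ be an imaginary quadratic field of class number one and
discriminant $-d$, and put $w=\#\cO_K^\times$. Let $E/\Q$ be an elliptic curve
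with complex multiplication by $\cO_K$, and let $\psi$ be its Hecke character, of
conductor $\frf$. We have $\psi((u))=\varepsilon(u)u$ for a character
$\varepsilon:(\cO_K/\frf)^\times\to\cO_K^\times$ with
$\varepsilon(\zeta)=\zeta^{-1}$ for $\zeta\in\cO_K^\times$. We fix integers
$n>a>0$ and put
\[
 k=2n-a-2,\qquad\text{so that}\quad 1\leq n-1\leq k.
\]
We regard $\varepsilon^a$ as a primitive character modulo the conductor $\frf_a$
of $\psi^a$, extended by zero. For $b\equiv a\pmod w$ and $m>b/2+1$ we then have
\begin{equation}\label{eq:L}
 L(\psi^b,m)=\frac1w\sum_{0\neq u\in\cO_K}\frac{\varepsilon^a(u)u^b}{|u|^{2m}},
\end{equation}
which is non-zero by the Euler product.

Let $p\geq5$ be a prime of good ordinary reduction, prime to $\frf$. Write
$(p)=\frp\frp^*$, embed $K$ in $K_\frp=\Q_p$, and put $\varpi=\psi(\frp)$. The
endomorphism $[\varpi]$ lifts Frobenius, and $\varpi\ol\varpi=p$. Since $E$ is
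defined over $\Q$, we also have $\ol\psi(\frp^*)=\varpi$.

Choose an invariant differential $\omega$ over $K$, with period lattice
$\Gamma=\Omega\cO_K$. The lattice of a differential over $\Q$ contains a non-zero
real number, so after scaling $\omega$ we may take $\Omega$ real. Put
\[
 A=\frac{\operatorname{area}(\C/\Gamma)}{\pi},\qquad
 \kappa=\frac{|\Omega|^2}{A}=\frac{2\pi}{\sqrt d},\qquad
 \eta=-\frac{d\ol z}{A}.
\]
The class $\eta$ spans the line on which $[u]^*=\ol u$, and $\omega\cup\eta=1$ for
the pairing $\frac1{2\pi i}\int\cdot\wedge\cdot$. Hence $\eta\in H^1_\dR(E/K)$.

We always project $H^k(E^k)$ to $\Sym^kH^1(E)$ by the K\"unneth formula, so that
$dz_1\wedge\dots\wedge dz_k$ becomes $\omega^k$, and we do the same in families.
The motive $M=M(\psi^a)(n)$ is the direct summand of $\Sym^kh^1(E_K)(k+1)$ whose
de Rham realization has the basis
\[
 e_1=\omega^{n-1}\eta^{n-a-1},\qquad e_2=\omega^{n-a-1}\eta^{n-1}.
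\]
The projection to $M$ kills the other monomials. A coefficient $u\in K$ acts by
$u$ on $e_1$ and by $\ol u$ on $e_2$.

The Betti realization $M_B$ is a $K$-line. The class
$v=(\ol\Omega/A)\omega+\Omega\eta$ has periods in $2\pi i\Z$, and the
$e_2$-coordinate of $2\pi i\,v^k$ is
$\binom{k}{n-1}\sqrt{-d}\,\kappa^{n-a}\Omega^a$. Hence $M_B$ has a basis
$\omega_B$ with $e_2$-coordinate $\kappa^{n-a}\Omega^a$. This is the normalization
of \cite[\S6]{BK2}.

As $F^0M_\dR=0$, the Beilinson regulator and the Bloch--Kato logarithm of the
\'etale regulator are maps
\begin{align*}
 r_\infty&:H^1_\mot(K,M)\to(\C e_1\oplus\C e_2)/(M_B\otimes\R),\\
 \log_p\circ\,r_p&:H^1_\mot(K,M)\to\Q_pe_1\oplus\Q_pe_2.
\end{align*}
Let $c\in H^1_\mot(K,M)$ be the Eisenstein class of Definition \ref{def:c} below.
Then $r_\infty(c)$ has a unique representative of the form $R_\infty e_1$.

\begin{definition}\label{def:periods}
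The $p$-adic period $\Omega_p(n)$ is the $e_1$-coordinate of $\log_p r_p(c)$. The
complex period is the determinant of $(r_\infty(c),\omega_B)$ in the basis
$(e_1,e_2)$ over $K\otimes\R$, that is,
\begin{equation}\label{eq:Oinf}
 \Omega_\infty(n)=\kappa^{n-a}\Omega^aR_\infty.
\end{equation}
\end{definition}

As in the main theorem of \cite{BK2}, these are the components of the periods at
the fixed embeddings of $K$. Perrin-Riou's conjecture takes the following form.

\begin{conjecture}\label{conj}
There is a pseudo-measure $\mu^a$ on $\Z_p^\times$, independent of $n$, whose
moments $L_p(\psi^a\otimes\chi_\cyc^n)=\int t^n\,d\mu^a(t)$ satisfy
\begin{equation}\label{eq:conj}
 \frac{L_p(\psi^a\otimes\chi_\cyc^n)}{\Omega_p(n)}
 =\Bigl(1-\frac{\psi(\frp)^a}{p^n}\Bigr)
  \Bigl(1-\frac{\ol\psi(\frp^*)^a}{p^{a+1-n}}\Bigr)
  \frac{\Gamma(n)L(\psi^a,n)}{\Omega_\infty(n)}
\end{equation}
for $n>a$.
\end{conjecture}

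We shall use the abbreviations
\[
 \cE(b,m)=\Bigl(1-\frac{\varpi^b}{p^m}\Bigr)\Bigl(1-\frac{\varpi^b}{p^{b+1-m}}\Bigr),
 \qquad
 \Lambda(b,m)=\frac{(m-1)!\,\kappa^{b-m}L(\psi^b,m)}{\Omega^b}.
\]
The proof moves along the line $(b,m)=(2j-k,\,j+1)$, and we write $\cE_j$ and
$\Lambda_j$ for the values there. The index $j=n-1$ gives $(a,n)$, and the indices
$j>k$ give critical pairs, those with $b\geq m\geq1$. Finally we put
\[
 J=\{n-1+wl : l=0,1,2,\dots\},\qquad B=(-1)^{n-a-1}\frac{k!}{(n-1)!}.
\]
For $j\in J$ we have $2j-k\equiv a\pmod w$.

\section{The Eisenstein class and its expansion}\label{sec:eis}

Fix $N\geq3$ divisible by $\frf$ and prime to $p$. For a lattice $\Gamma'$ of area
$\pi A'$, put $\langle\gamma,\rho\rangle=\exp((\gamma\ol\rho-\ol\gamma\rho)/A')$.
For $\gamma\in\Gamma'$ and $\rho\in N^{-1}\Gamma'/\Gamma'$ this is an $N$-th root
of unity, so it is locally constant in families.

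On a modular curve we write $\wt E$ for the universal elliptic curve and
$(\sH,\nabla)$ for its relative $H^1_\dR$ with the Gauss--Manin connection. The
de Rham regulator of a class in $H^{k+1}_\mot(\wt E^k,\Q(k+1))$ lies in
$F^{k+1}H^{k+1}_\dR$. It is therefore an algebraic form of top degree, which we
also regard as a section of $\Omega^1\otimes\Sym^k\sH$.

\begin{theorem}[Beilinson \cite{Bei}; see {\cite[\S6.4]{BL}},
{\cite[\S4]{KLZ}}]\label{thm:Bei}
Let $\rho$ be a non-zero $N$-torsion section of $\wt E$ over the modular curve
$M(N)/\Z[1/N]$ of full level $N$. The Eisenstein symbol
$\Eis(\rho)\in H^{k+1}_\mot(\wt E^k,\Q(k+1))$ has de Rham regulator
\[
 C_0\sum_{0\neq\gamma\in\Gamma'}\langle\gamma,\rho\rangle\,\Xi_\gamma,\qquad
 \Xi_\gamma=\frac{(k+1)!}{\gamma^{k+2}}\,(\omega'\cup\nabla\omega')\otimes\omega'^{\,k}.
\]
Here $\omega'$ is any local generator of the Hodge line on $M(N)(\C)$, $\Gamma'$ is
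its period lattice, and $C_0\in\Q^\times$ depends only on $k$ and $N$.
\end{theorem}

We twist the modular curve so that the CM point becomes rational. Let $\cO$ be the
localization of $\cO_K$ at $\frp$, and let $Y/\cO$ classify elliptic curves $E'$
with an isomorphism $\iota:E[N]\cong E'[N]$. It has the point
$P=(E,\mathrm{id})\in Y(\cO)$. Let $X=\wt E^k$ be the $k$-fold fibre product over
$Y$. The normalization $\cO'$ of $\cO$ in $K(E[N])$ is finite \'etale over $\cO$,
with group $G=\Gal(K(E[N])/K)$, and $Y_{\cO'}\cong M(N)_{\cO'}$.

If $\frf_a\neq(1)$, let $S=\{\rho_a\}$ for a point $\rho_a\in E[N]$ with
annihilator $\frf_a$. If $\frf_a=(1)$, let $S=E[N]\setminus\{0\}$.

\begin{definition}\label{def:c}
Let $\xi\in H^{k+1}_\mot(X,\Q(k+1))$ be the trace from $X_{\cO'}$ to $X$ of
$\sum_{\rho\in S}\Eis(\iota\rho)$. Let $c\in H^1_\mot(K,M)$ be the projection to
$M$ of the restriction of $\xi$ to the fibre $E_K^k$ over $P$.
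\end{definition}

Up to a non-zero rational factor, which cancels in \eqref{eq:conj}, this is the
class $c^a_n$ of \cite[Definition 3.3]{BK2}. By Theorem \ref{thm:Bei}, the de Rham
regulator of $\xi$ is the form
\begin{equation}\label{eq:Xi}
 \Xi=C_0\sum_{0\neq\gamma\in\Gamma'}\varphi(\gamma)\,\Xi_\gamma,\qquad
 \varphi(\gamma)=\sum_{\sigma\in G}\sum_{\rho\in S}
 \langle\gamma,\iota(\sigma\rho)\rangle ,
\end{equation}
and it is defined over $K$.

Extend $\omega$ and $\eta$ to horizontal sections of $\sH$ on the formal
neighbourhood of $P$ in $Y_K$, keeping their names. The Hodge line has a unique
generator of the form
\[
 \omega_s=\omega+s\eta,
\]
where $s$ is a formal function vanishing at $P$. We have
$\nabla\omega_s=ds\otimes\eta$ and $\omega_s\cup\nabla\omega_s=ds$. So $s$ is a
local parameter, by the Kodaira--Spencer isomorphism, and we can write
\begin{equation}\label{eq:f}
 \Xi=f(s)\,ds\otimes\omega_s^k,\qquad f\in K[[s]].
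\end{equation}
The next two sections read this one power series $p$-adically and over $\C$.

\section{The $p$-adic regulator as a moment}\label{sec:padic}

Let $Z$ be a smooth quasi-projective $\Z_p$-scheme whose $p$-adic completion
$\wh Z$ carries a lifting $\Phi$ of Frobenius. The de Rham complex of $\wh Z$
computes crystalline cohomology, and the syntomic cohomology of Fontaine and
Messing in degree and twist $k+1$ is
\[
 H_\syn(Z)=H^{k+1}\Bigl(\wh Z,\ \Cone\bigl(
 \Omega^{\geq k+1}_{\wh Z}\otimes\Q\xrightarrow{\,1-p^{-k-1}\Phi^*\,}
 \Omega^\bullet_{\wh Z}\otimes\Q\bigr)[-1]\Bigr)
\]
(see \cite[Chapter I]{Kato}). A class is represented by a closed $(k+1)$-form $\Xi'$
and a \v Cech--de Rham $k$-cochain $\beta$, both with bounded denominators, such
that $d\beta=(1-p^{-k-1}\Phi^*)\Xi'$. We use two general facts.

\begin{theorem}[{\cite[Theorem 7.5 and 9.9--9.11]{Bes}}; see also
{\cite[Theorem A, Proposition 1.1]{NN}}]\label{thm:syn}\leavevmode
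\begin{enumerate}
\item There is a regulator $r_\syn:H^{k+1}_\mot(Z,\Q(k+1))\to H_\syn(Z)$, natural in
the pair $(Z,\Phi)$, whose component $\Xi'$ is the de Rham regulator.
\item If $Z$ is projective of relative dimension $k$, so that
$H_\syn(Z)=H^k_\dR(Z_{\Q_p})$ through $\beta$, then
$r_\syn=(1-p^{-k-1}\Phi^*)\circ\log_p\circ\,r_p$.
\end{enumerate}
\end{theorem}

(The rigid syntomic group of \cite{Bes} maps to $H_\syn(Z)$ by restricting forms
to $\wh Z$.) We identify a regulator with the class of $\beta$ by the same sign
rule here and in \S\ref{sec:complex}. For $k=0$ it attaches to a unit $u$ the
functions $(1-\Phi^*/p)\log u$ and $\log|u|^2$ respectively.

Let $W=W(\ol{\mathbb F}_p)$ and $\wh K=W[1/p]$. Fix an isomorphism over $W$ from
the formal group of $E$ to $\wh{\mathbb G}_m$, and define $\Omega_\frp\in\wh K^\times$
by requiring $d\log(1+T)$ to pull back to $\omega/\Omega_\frp$. Let $R$ be the
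completed local ring of $Y_W$ at the reduction of $P$. Expansion at $P$ embeds
$R[1/p]$ in $\wh K[[s]]$.

\begin{lemma}\label{lem:ST}
We have $R=W[[q-1]]$ for a coordinate $q$ with $s=\Omega_\frp^2\log q$, and
$(\omega_s,\eta)$ is a basis of $\sH\otimes R[1/p]$.
\end{lemma}

\begin{proof}
The ring $R$ is the universal deformation ring of the reduction of $E$. As
$E[p^\infty]=E[\frp^\infty]\times E[\frp^{*\infty}]$, the point $P$ is the canonical
lift. By Serre--Tate theory \cite[\S\S2--4]{Ka2}, we have $R=W[[q-1]]$ with
$q(P)=1$, and $\sH\otimes R$ has a basis $(u_1,u_0)$ with
\[
 \nabla u_1=d\log q\otimes u_0,\qquad \nabla u_0=0,\qquad u_1\cup u_0\in\Z_p^\times .
\]
Here $u_1$ generates the Hodge line, $u_1(P)=\omega/\Omega_\frp$, and $u_0(P)$ spans
the unit root line. That line is $\wh K\eta$, since $[\varpi]^*\eta=\ol\varpi\eta$.
Replacing $(q,u_0)$ by $(q^e,u_0/e)$ with $e\in\Z_p^\times$, we may assume
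$u_1\cup u_0=1$. Then $u_0=\Omega_\frp\eta$. The section
$\Omega_\frp(u_1-u_0\log q)$ is horizontal, hence equal to $\omega$. Therefore
$\Omega_\frp u_1=\omega+(\Omega_\frp^2\log q)\,\eta$, and this section is $\omega_s$.
\end{proof}

By a measure we always mean a bounded measure with values in $\wh K$.

\begin{proposition}\label{prop:padic}
There is a measure $\lambda$ on $\Z_p$ such that
\[
 \Omega_\frp^{-2j}\int_{\Z_p}t^j\,d\lambda(t)=
 \begin{cases}
  \cE_j\,f^{(j-k-1)}(0)&\text{if } j>k,\\
  \cE(a,n)\,\Omega_p(n)/B&\text{if } j=n-1.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Let $Y^\ord$ be $Y_{\Z_p}$ with the supersingular points of the special fibre
removed, and let $X^\ord$ be its preimage in $X_{\Z_p}$. On $\wh Y^\ord$, Frobenius
lifts to $(E',\iota)\mapsto(E'/H,\ \mathrm{pr}\circ\iota\circ\varpi^{-1})$, where $H$
is the connected part of $E'[p]$ and $\mathrm{pr}:E'\to E'/H$ is the projection.
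The isogeny $\mathrm{pr}$ induces a lifting $\Phi$ on $\wh X^\ord$ above it. For
$E'=E$ we have $H=E[\varpi]$. So $P$ is fixed, and $\Phi$ acts on the fibre $E^k$
as $[\varpi]$.

Represent $r_\syn(\xi)\in H_\syn(X^\ord)$ by $(\Xi,\beta)$. The fibres have
dimension $k$, so $\beta$ becomes a cocycle in the relative de Rham complex. Its
class gives a section $\alpha$ of $\Sym^k\sH\otimes\Q$ on $\wh Y^\ord$. The
Gauss--Manin connection is the connecting map of
\[
 0\to\Omega^1_Y\otimes\Omega^{\bullet-1}_{X/Y}\to\Omega^\bullet_X\to
 \Omega^\bullet_{X/Y}\to0,
\]
and therefore
\begin{equation}\label{eq:ode}
 \nabla\alpha=(1-p^{-k-1}\Phi^*)\,\Xi .
\end{equation}
By naturality, $\alpha(P)$ is the projection of $r_\syn(\xi|_{E^k})$ to $\Sym^k$.
Since $p^{-k-1}[\varpi]^*e_1=\varpi^ap^{-n}e_1$, Theorem \ref{thm:syn}(2) shows that
\begin{equation}\label{eq:initial}
 \text{the $e_1$-coordinate of $\alpha(P)$ is }\ (1-\varpi^ap^{-n})\,\Omega_p(n).
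\end{equation}

We now expand at $P$. The operator $\Phi^*$ commutes with $\nabla$, so the
horizontal sections satisfy $\Phi^*\omega=\varpi\omega$ and
$\Phi^*\eta=\ol\varpi\eta$. It also preserves the Hodge line, which forces
\[
 \Phi^*\omega_s=\varpi\omega_s,\qquad \Phi^*s=\tau s,\qquad\text{where }\
 \tau=\varpi/\ol\varpi=\varpi^2/p\in\Z_p .
\]
By Lemma \ref{lem:ST} we can write
\[
 \alpha=\sum_{j=0}^k(-1)^{k-j}\frac{k!}{j!}\,g_j\,\omega_s^j\eta^{k-j}
 \qquad\text{with } g_j\in R[1/p].
\]
With derivatives taken in $s$, equation \eqref{eq:ode} reads
\[
 g_j'=g_{j+1}\quad(0\leq j<k),\qquad g_k'(s)=f(s)-(\varpi/p)^{k+2}f(\tau s).
\]
Put $g=g_0$. Together with \eqref{eq:initial}, this gives
\[
 g^{(j)}(0)=\Bigl(1-\frac{\varpi^{2j-k}}{p^{j+1}}\Bigr)\cdot
 \begin{cases}f^{(j-k-1)}(0)&\text{if } j>k,\\ \Omega_p(n)/B&\text{if } j=n-1.\end{cases}
\]

Since $g\in W[[q-1]][1/p]$, Mahler's theorem gives a measure $\lambda_0$ on $\Z_p$
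with $g=\int q^t\,d\lambda_0(t)$. As $q^t=\exp(ts/\Omega_\frp^2)$, we have
$g^{(j)}(0)=\Omega_\frp^{-2j}\int t^j\,d\lambda_0$. Let
$\lambda=\lambda_0-\ol\varpi^{\,k}\tau_*\lambda_0$, where $\tau_*$ is the
push-forward by $t\mapsto\tau t$. This multiplies the $j$-th moment by
$1-\ol\varpi^{\,k}\tau^j=1-\varpi^{2j-k}/p^{j-k}$, which is the second factor of
$\cE_j$.
\end{proof}

\section{Hecke $L$-values and the complex regulator}\label{sec:complex}

In this section we express the Taylor coefficients of $f$ and the number
$R_\infty$ as $L$-values, with one and the same constant. Both will be given by the
absolutely convergent sums
\[
 T_j=C_0\,j!\,A^{k+1-j}\sum_{0\neq\gamma\in\Gamma}
 \varphi(\gamma)\,\frac{\ol\gamma^{\,j-k-1}}{\gamma^{j+1}}\qquad(j\geq0).
\]

\begin{lemma}\label{lem:T}
There is a constant $C\in\C^\times$ such that $T_j=C\Lambda_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
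Put $(b,m)=(2j-k,j+1)$ and substitute $\gamma=\Omega\ol u$. Since
$\ol\Omega/A=\kappa/\Omega$, we get
\[
 T_j=C_0\frac{(m-1)!\,\kappa^{b-m}}{\Omega^b}\,\Sigma,\qquad
 \Sigma=\sum_{0\neq u\in\cO_K}\varphi(\Omega\ol u)\frac{u^b}{|u|^{2m}}.
\]
We must show that $\Sigma/L(\psi^b,m)$ is non-zero and independent of $j\in J$.

If $\frf_a=(1)$, then $\varphi(\Omega\ol u)/\#G$ is $N^2-1$ when $N$ divides $u$,
and $-1$ otherwise. As $2+b-2m=-k$, formula \eqref{eq:L} gives
$\Sigma=\#G\cdot w\,(N^{-k}-1)L(\psi^b,m)$.

Suppose $\frf_a\neq(1)$. By the theory of complex multiplication, the action on
$E[N]$ identifies $G$ with the subgroup $\{\varepsilon(x)x\}=\ker\varepsilon$ of
$(\cO_K/N)^\times$. Thus $(\cO_K/N)^\times=\cO_K^\times\times G$. The function
$\theta(x)=\langle\Omega,x\rho_a\rangle$ is a primitive additive character of
$\cO_K/\frf_a$, and $\varphi(\Omega\ol u)=\sum_{\sigma\in G}\theta(u\sigma)$.
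Substitute $\zeta u$ for $u$ in $\Sigma$ and average over $\zeta\in\cO_K^\times$.
Since $\zeta^b=\varepsilon(\zeta\sigma)^{-a}$, this replaces $\varphi(\Omega\ol u)$ by
\[
 \frac1w\sum_{x\in(\cO_K/N)^\times}\varepsilon(x)^{-a}\theta(ux)
 =\frac{\varepsilon^a(u)}{w}\sum_{x\in(\cO_K/N)^\times}\varepsilon(x)^{-a}\theta(x).
\]
Indeed, these sums are a fixed positive multiple of Gauss sums of a primitive
character modulo $\frf_a$. Hence the equality holds for every $u$, and the last sum
is non-zero. Now apply \eqref{eq:L}.
\end{proof}

\begin{proposition}\label{prop:taylor}
For $j\in J$ with $j>k$ we have $f^{(j-k-1)}(0)=C\Lambda_j$.
\end{proposition}

\begin{proof}
The periods of the horizontal sections $\omega$ and $\eta$ are constant. Hence the
periods of $\omega_s$ are the numbers $\gamma-s\ol\gamma/A$ with $\gamma\in\Gamma$,
and \eqref{eq:Xi} gives
\[
 f(s)=C_0\,(k+1)!\sum_{0\neq\gamma\in\Gamma}
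 \frac{\varphi(\gamma)}{(\gamma-s\ol\gamma/A)^{k+2}}\qquad(|s|<A).
\]
Termwise differentiation yields $f^{(j-k-1)}(0)=T_j$.
\end{proof}

The next result is due to Deninger \cite{Den}. The primitive $\Theta$ in its proof
is Beilinson's real analytic Eisenstein series \cite{Bei} in closed form; compare
\cite[\S3]{BC}.

\begin{proposition}\label{prop:complex}
We have $R_\infty=BC\,\Lambda(a,n)$. Equivalently,
\[
 \Omega_\infty(n)=BC\,\Gamma(n)L(\psi^a,n).
\]
In particular $\Omega_\infty(n)\neq0$.
\end{proposition}

\begin{proof}
A bar denotes complex conjugation with respect to real forms and real cohomology.
By the standard description of Deligne cohomology \cite[(7.3)]{Nek}, the regulator
of $\xi$ is represented by $\beta/2$, where $\beta$ is a smooth $k$-form on $X(\C)$
with $d\beta=\Xi+(-1)^k\ol\Xi$. On a fibre the class of $\beta$ is $x+(-1)^k\ol x$,
where $x$ represents the regulator in $H^k(\C)/H^k(\R(k+1))$. As in the proof of
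Proposition \ref{prop:padic}, the fibrewise classes form a smooth section
$\alpha_\infty$ of $\Sym^k\sH$ on $Y(\C)$ with
\[
 \nabla\alpha_\infty=\Xi+(-1)^k\ol\Xi .
\]
Conjugation interchanges $\C e_1$ and $\C e_2$, so the $e_1$-coordinate of
$\alpha_\infty(P)$ is $R_\infty$. The equation determines $\alpha_\infty$: the
monodromy group of each component of $Y(\C)$ has finite index in
$\mathrm{SL}_2(\Z)$, so it has no invariants in $\Sym^k\C^2$.

We write down a solution. For a fibre $\C/\Gamma'$ and $0\neq\gamma\in\Gamma'$,
consider the classes
\[
 h=\frac{dz}{\gamma},\qquad
 v=\frac{\ol\gamma\,dz-\gamma\,d\ol z}{A'}=\frac{|\gamma|^2}{A'}\,(h-\ol h).
\]
The periods of $v$ lie in $2\pi i\Z$, so $\nabla v=0$ and $\ol v=-v$. The class $v$
spans the line of classes that vanish on $\gamma$. As $h$ has the constant period
$1$ on $\gamma$, the derivative $\nabla h$ is a multiple of $v$. From $h\cup v=1$ we
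get $\nabla h=(h\cup\nabla h)\otimes v$, that is,
$(k+1)!\,h^k\nabla h=v\,\Xi_\gamma$. Therefore
\[
 \Theta_\gamma=k!\,\frac{h^{k+1}-\ol h^{\,k+1}}{v}
 =\frac{k!\,A'}{|\gamma|^2}\sum_{j=0}^kh^j\,\ol h^{\,k-j}
 \qquad\text{satisfies}\qquad \nabla\Theta_\gamma=\Xi_\gamma+\ol{\Xi_\gamma}.
\]
Both $\Theta_\gamma$ and $\nabla\Theta_\gamma$ are $O(|\gamma|^{-k-2})$, locally
uniformly. So $\Theta=C_0\sum_{\gamma\neq0}\varphi(\gamma)\Theta_\gamma$ is a global
section, and it may be differentiated termwise. Since $C_0$ is real,
$\ol{\varphi(\gamma)}=\varphi(-\gamma)$ and $\Xi_{-\gamma}=(-1)^k\Xi_\gamma$, we find
$\nabla\Theta=\Xi+(-1)^k\ol\Xi$. Hence $\alpha_\infty=\Theta$.

At $P$ we have $h=\omega/\gamma$ and $\ol h=-A\eta/\ol\gamma$, so
\[
 \Theta(P)=\sum_{j=0}^k(-1)^{k-j}\frac{k!}{j!}\,T_j\,\omega^j\eta^{k-j}.
\]
The term $j=n-1$ gives $R_\infty=BT_{n-1}=BC\,\Lambda(a,n)$, by Lemma \ref{lem:T}.
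\end{proof}

\section{The main result}\label{sec:main}

We first recall the $p$-adic $L$-function. When comparing with the references, note
that $L(\psi^b,\cdot)=L(\ol\psi^b,\cdot)$, because $E$ is defined over $\Q$.

\begin{theorem}[Damerell; Vishik--Manin \cite{VM}, Katz \cite{Ka1}; see
{\cite[Chapter II]{dS}}]\label{thm:Katz}
There is a measure $\mu$ on $\Z_p^\times\times\Z_p^\times$ such that, for all
$b\geq m\geq1$ with $b\equiv a\pmod w$, the number $\Lambda(b,m)$ lies in $K$ and
\[
 \Omega_\frp^{-b}\int x^{m-1}y^{b-m}\,d\mu(x,y)=\cE(b,m)\,\Lambda(b,m).
\]
\end{theorem}

\begin{definition}\label{def:mua}
Let $\mu^a$ be the push-forward of $\Omega_\frp^{-a}x^{-1}y^a\mu$ under
$(x,y)\mapsto x/y$. It is a measure on $\Z_p^\times$, with moments
\[
 L_p(\psi^a\otimes\chi_\cyc^n)=\int_{\Z_p^\times}t^n\,d\mu^a(t)
 =\Omega_\frp^{-a}\int x^{n-1}y^{a-n}\,d\mu(x,y).
\]
\end{definition}

\begin{remark}
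The function $x^{n-1}y^{a-n}$ is the uniform limit of $x^{n-1}y^{b-n}$ for
$b=a+w(p-1)p^r$ and $r\to\infty$. So the interpolation formula determines $\mu^a$,
which is therefore the pseudo-measure of \cite[Definition 6.8]{BK2}, with the
following conventions. For $\frf_a=(1)$, that paper starts from a measure whose
moments have the extra factor $N^{b+2-2m}-1$, and then divides this factor out. It
keeps the factor $\Omega_\frp^a$ in both $\mu^a$ and $\Omega_p(n)$, whereas we have
removed it from both. Finally, it allows any $\omega$ over $K$. Replacing $\omega$
by $u\omega$ multiplies both $\mu^a$ and $\Omega_p(n)$ by $u^{-a}$ and leaves the
right side of \eqref{eq:Oinf} unchanged. None of this affects \eqref{eq:conj}.
\end{remark}

The passage from critical to non-critical values is the following elementary fact.

\begin{lemma}\label{lem:moments}
Let $\delta$ be a measure on $\Z_p$ and let $j\geq1$. If
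$\int t^{j+wl}\,d\delta=0$ for all sufficiently large $l$, then
$\int t^j\,d\delta=0$.
\end{lemma}

\begin{proof}
Suppose the vanishing holds for $l\geq l_0$. Polynomials are dense in the
continuous functions on $\Z_p$, so $\int t^{j+wl_0}Q(t^w)\,d\delta=0$ for every
continuous $Q$. Take $Q(x)=x^{-l_0}$ outside $p^{wr}\Z_p$ and $Q=0$ on
$p^{wr}\Z_p$. Then the integral of $t^j$ over $\Z_p\setminus p^r\Z_p$ vanishes.
Hence $|\int t^j\,d\delta|\leq\|\delta\|\,p^{-rj}$ for every $r\geq1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $a>0$, and let $\mu^a$ be the measure of Definition \ref{def:mua}. For every
integer $n>a$ we have $L(\psi^a,n)/\Omega_\infty(n)\in K^\times$ and
\[
 L_p(\psi^a\otimes\chi_\cyc^n)
 =\Bigl(1-\frac{\psi(\frp)^a}{p^n}\Bigr)
  \Bigl(1-\frac{\ol\psi(\frp^*)^a}{p^{a+1-n}}\Bigr)
  \frac{\Gamma(n)L(\psi^a,n)}{\Omega_\infty(n)}\;\Omega_p(n).
\]
In particular, \eqref{eq:conj} holds whenever its left side is defined.
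\end{theorem}

\begin{proof}
For $j\in J$ with $j>k$ we have $\Lambda_j\in K^\times$, by Theorem \ref{thm:Katz}
and \eqref{eq:L}. Since $f\in K[[s]]$, Proposition \ref{prop:taylor} shows that
$C\in K^\times$. By Proposition \ref{prop:complex},
\begin{equation}\label{eq:ratio}
 \frac{\Gamma(n)L(\psi^a,n)}{\Omega_\infty(n)}=\frac1{BC}\in K^\times .
\end{equation}

Let $\nu$ be the push-forward of $\Omega_\frp^ky^{-k-1}\mu$ under
$(x,y)\mapsto xy$, regarded as a measure on $\Z_p$. By Theorem \ref{thm:Katz} and
Definition \ref{def:mua}, we have for $j\in J$
\[
 \Omega_\frp^{-2j}\int t^j\,d\nu=\Omega_\frp^{k-2j}\int x^jy^{j-k-1}\,d\mu=
 \begin{cases}
  \cE_j\Lambda_j&\text{if } j>k,\\
  L_p(\psi^a\otimes\chi_\cyc^n)&\text{if } j=n-1.
 \end{cases}
\]
By Propositions \ref{prop:padic} and \ref{prop:taylor}, the $j$-th moment of
$\lambda-C\nu$ vanishes for all $j\in J$ with $j>k$. As $n-1\geq1$, Lemma
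\ref{lem:moments} shows that it vanishes for $j=n-1$ too. Thus
\[
 \cE(a,n)\,\Omega_p(n)/B=C\,L_p(\psi^a\otimes\chi_\cyc^n),
\]
and \eqref{eq:ratio} completes the proof.
\end{proof}

\begin{remark}
In \cite{BK2}, injectivity of the $p$-adic regulator is assumed so that one can
divide by $\Omega_p(n)$. The identity of Theorem \ref{thm:main} needs no such
hypothesis. If $r_p\otimes\Q_p$ is injective, then indeed $\Omega_p(n)\neq0$. For
$c\neq0$ by Proposition \ref{prop:complex}, so $\log_pr_p(c)$ generates a free
$K\otimes\Q_p$-module, and both of its coordinates are non-zero.
\end{remark}

\end{document}
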